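\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[Dissipativity of proper extensions]{A Short Proof of the Dissipativity Criterion for Proper Extensions of a Dual Pair}
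\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\At)$ be a dual pair with a common core, where $A$ is dissipative, and let $V=(A-\At)/(2i)$ on that core. Fischbacher, Naboko and Wood characterized the dissipative operators between $A$ and $\At^*$ in terms of the Kre\u\i n--von Neumann extension $V_K$. We derive their criterion in a few lines from the minimality that defines $V_K$, without the Ando--Nishio formula. We then examine their supplementary assertion that $V_K$ is the same for all common cores. It is false in general, and holds exactly when one of $\cD(A)$, $\cD(\At)$ contains the other. The part of $V_K$ that enters the criterion is always independent of the core.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short, self-contained proof of the main theorem of Fischbacher, Naboko and Wood \cite[Thm.\ 4.7]{FNW}. That theorem decides which operators between $A$ and $\At^*$ are dissipative, for a dual pair $(A,\At)$ with a common core, by comparing their imaginary part with the Kre\u\i n--von Neumann extension $V_K$ of $V=(A-\At)/(2i)$.

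The extension problem for dissipative operators originates with Phillips \cite{Phillips}. Crandall and Phillips \cite{CP} treated operators with a selfadjoint imaginary part, and Arlinski\u\i\ \cite{Arl} studied proper accretive extensions of a non-negative symmetric operator, which correspond to the case $\At=-A$. The existence of the smallest non-negative selfadjoint extension is due to Kre\u\i n \cite{Krein}. Ando and Nishio \cite{AN} later expressed its form as a supremum.

The proof in \cite{FNW} starts from this supremum, transfers it to a core, and then constructs two test sequences, one for each of the two necessary conditions. Fischbacher recovered the criterion from a result on non-proper extensions \cite{F18}, which also relies on the Ando--Nishio formula and on test sequences. His theorem in \cite{F21} needs no dual pair, but assumes a strictly positive imaginary part.

Our argument never computes the form of $V_K$. We observe that the imaginary part of a dissipative proper extension itself produces a non-negative selfadjoint extension of $V$. Since $V_K$ is the smallest such extension, both necessary conditions follow at once. Sufficiency amounts to completing a square.

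The tools are known ones. Writing extensions in the form $T^*\overline{T}$ by means of an auxiliary Hilbert space is the method of Sebesty\'en and Stochel \cite{SS}. It is developed, with projections like the one used below, in \cite{AHSS,HdS2}, and this is the earlier work closest to our Lemma \ref{lem:min}. Projecting away the non-closable part of a form goes back to Simon \cite{Simon}; see also \cite{AtE,HdS1}. A Hilbert space built from the imaginary part of a dissipative operator appears in \cite[Lemma 3.1]{BMNW}. None of these results is assumed here.

The note is arranged as follows. Section 2 fixes notation and states the two classical facts we need. Section 3 introduces $V$ and the identity linking it to $\At^*$. Section 4 proves the criterion under the hypotheses of \cite{FNW}. Section 5, which is not needed for the criterion, concerns the last sentence of \cite[Thm.\ 4.7]{FNW}, namely that $V_K$ is independent of the common core. That sentence is false as stated. We give a counterexample, determine exactly when it holds, and prove the independence that the criterion requires. Numbering in \cite{FNW} refers to the arXiv version.

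\section{Definitions and conventions}

\subsection{Dissipative operators and dual pairs}
Throughout, $\cH$ is a complex Hilbert space. Inner products and sesquilinear forms are linear in the second argument, and $\ft[u]:=\ft(u,u)$ for a form $\ft$.

\begin{definition}
A densely defined operator $A$ is \textbf{dissipative} if $\Imag\langle f,Af\rangle\geq0$ on $\cD(A)$. Two densely defined closable operators $A,\At$ form a \textbf{dual pair} if $A\subset\At^*$. For a subspace $\cV\subset\cD(\At^*)$ with $\cV\cap\cD(A)=\{0\}$, the \textbf{proper extension} $A_\cV$ is the restriction of $\At^*$ to $\cD(A)\dotplus\cV$.
\end{definition}

\subsection{Non-negative operators}
Symmetric operators are understood to be densely defined.

\begin{definition}[\cite{Krein}]\label{def:krein}
The \textbf{Kre\u\i n--von Neumann extension} $V_K$ of a non-negative symmetric operator $V$ is its smallest non-negative selfadjoint extension. That is, every non-negative selfadjoint $W\supset V$ satisfies
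\[
\cD(W^{1/2})\subset\cD(V_K^{1/2})\quad\text{and}\quad\|V_K^{1/2}u\|\leq\|W^{1/2}u\|\quad\text{for }u\in\cD(W^{1/2}).
\]
\end{definition}

Besides the existence of $V_K$, which the statement of the criterion presupposes, we use von Neumann's theorem in the following textbook form.

\begin{proposition}[{\cite[III.5.5, V.3.7, VI.2.7]{Kato}}]\label{prop:vN}
Let $T$ be an operator from $\cH$ to another Hilbert space such that $T$ and $T^*$ are densely defined. Then $T$ is closable and $W=T^*\overline{T}$ is non-negative and selfadjoint. Moreover, $\cD(W^{1/2})=\cD(\overline{T})$ and $\|W^{1/2}u\|=\|\overline{T}u\|$ on this domain.
\end{proposition}

\section{Common cores}

\begin{definition}
Let $(A,\At)$ be a dual pair of closed operators. A subspace $\cD\subset\cD(A)\cap\cD(\At)$ is a \textbf{common core} if it is a core for $A$ and a core for $\At$. The pair has the \textbf{common core property} if such a subspace exists.
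\end{definition}

Fix a common core $\cD$ and put $V:=\frac{1}{2i}(A-\At)\upharpoonright_\cD$. On $\cD(\At^*)$, consider the Hermitian form
\[
\fb(u,w):=\frac{1}{2i}\left(\langle u,\At^*w\rangle-\langle\At^*u,w\rangle\right),\qquad\text{so that}\quad\fb[u]=\Imag\langle u,\At^*u\rangle .
\]
For $f\in\cD$ we have $\At^*f=Af$ and $\langle\At^*u,f\rangle=\langle u,\At f\rangle$. Hence
\begin{equation}\label{eq:key}
\fb(u,f)=\langle u,Vf\rangle\qquad\text{for all }u\in\cD(\At^*),\ f\in\cD .
\end{equation}

\section{The main theorem}

We first show that the minimality of $V_K$ extends to forms that need not be closable.

\begin{lemma}\label{lem:min}
Let $V$ be a non-negative symmetric operator with domain $\cD$. Let $\ft$ be a non-negative Hermitian form on a subspace $\cE$, where $\cD\subset\cE\subset\cH$, such that
\[
\ft(u,f)=\langle u,Vf\rangle\qquad\text{for all }u\in\cE,\ f\in\cD .
\]
Then $\cE\subset\cD(V_K^{1/2})$ and $\|V_K^{1/2}u\|^2\leq\ft[u]$ for all $u\in\cE$.
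\end{lemma}

\begin{proof}
Let $J$ be the canonical map from $\cE$ into the Hilbert space obtained by factoring out the null vectors of $\ft$ and completing, so that $\langle Ju,Jw\rangle=\ft(u,w)$. Let $P$ be the orthogonal projection onto $\cK:=\overline{J\cD}$, and regard $T:=PJ$ as an operator from $\cH$ to $\cK$ with dense domain $\cE$. Since $Tf=Jf$ for $f\in\cD$,
\[
\langle Tu,Tf\rangle=\langle Ju,Jf\rangle=\langle u,Vf\rangle\qquad\text{for all }u\in\cE,\ f\in\cD .
\]
This says that $T^*$ is defined on the dense subspace $T\cD$ of $\cK$ and that $T^*Tf=Vf$. By Proposition \ref{prop:vN}, $W:=T^*\overline{T}$ is a non-negative selfadjoint extension of $V$ with $\cE\subset\cD(W^{1/2})$. By the definition of $V_K$, every $u\in\cE$ therefore lies in $\cD(V_K^{1/2})$, and
\[
\|V_K^{1/2}u\|^2\leq\|W^{1/2}u\|^2=\|PJu\|^2\leq\|Ju\|^2=\ft[u].\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Thm.\ 4.7]{FNW}}]\label{thm:main}
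Let $(A,\At)$ be a dual pair of closed operators with $A$ dissipative, and let $\cD$ be any common core. Then $V=\frac1{2i}(A-\At)\upharpoonright_\cD$ is symmetric and non-negative. A proper extension $A_\cV$ is dissipative if and only if
\begin{equation}\label{eq:crit}
\cV\subset\cD(V_K^{1/2})\quad\text{and}\quad\Imag\langle v,\At^*v\rangle\geq\|V_K^{1/2}v\|^2\quad\text{for all }v\in\cV .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:key}, $\langle f,Vf\rangle=\Imag\langle f,Af\rangle\geq0$ on the dense subspace $\cD$, so $V$ is symmetric and non-negative.

If $A_\cV$ is dissipative, then $\fb$ is non-negative on $\cE:=\cD(A_\cV)$. In view of \eqref{eq:key}, Lemma \ref{lem:min} applies to it and gives \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit} and let $v\in\cV$, $f\in\cD$. By \eqref{eq:key} and $V\subset V_K$,
\begin{align*}
\Imag\langle f+v,Af+\At^*v\rangle=\fb[f+v]&=\langle f,Vf\rangle+2\Real\langle v,Vf\rangle+\fb[v]\\
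&\geq\|V_K^{1/2}f\|^2+2\Real\langle V_K^{1/2}v,V_K^{1/2}f\rangle+\|V_K^{1/2}v\|^2\\
&=\|V_K^{1/2}(f+v)\|^2\geq0 .
\end{align*}
The left-hand side is continuous in $f$ for the graph norm of $A$, and $\cD$ is a core for $A$. It is therefore non-negative for all $f\in\cD(A)$, so $A_\cV$ is dissipative.
\end{proof}

\begin{remark}
For dissipative $A_\cV$, the proof gives $\Imag\langle u,A_\cV u\rangle\geq\|V_K^{1/2}u\|^2$ on all of $\cD(A_\cV)$, which is the inequality of \cite[Lemma 5.1]{FNW}. Note also that we never used that $\cD$ is a core for $\At$.
\end{remark}

\begin{remark}
The statement of Lemma \ref{lem:min} could also be deduced from the Ando--Nishio formula and the Cauchy--Schwarz inequality. The saving lies in proving it directly, so that neither that formula nor a construction of $V_K$ is required. The projection $P$ cannot be omitted, because $J$ need not be closable. For example, let $A=\At=i\frac{d}{dx}$ on $H^1_0(0,1)$. On the domain $\{u\in H^1(0,1):u(0)=0\}$ of a dissipative proper extension, one has $\fb[u]=\frac12|u(1)|^2$.
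\end{remark}

\section{Stability under a change of core}

In this section $(A,\At)$ has the common core property and $A$ is dissipative. The largest common core is $\cD_0:=\cD(A)\cap\cD(\At)$. For a common core $\cD_j$, we write $V_j$ for the corresponding operator $V$ and put $R_j:=(V_j)_K^{1/2}$.

Condition \eqref{eq:crit} involves only the restriction of the form of $V_K$ to $\cD(\At^*)$. This restriction never depends on the core.

\begin{proposition}\label{prop:indep}
For any two common cores $\cD_1$ and $\cD_2$, the spaces $\cD(\At^*)\cap\cD(R_1)$ and $\cD(\At^*)\cap\cD(R_2)$ coincide, and $\|R_1u\|=\|R_2u\|$ for all $u$ in this space.
\end{proposition}

\begin{proof}
Put $\cE:=\cD(\At^*)\cap\cD(R_1)$. Given $f\in\cD_2$, choose $f_n\in\cD_1$ with $f_n\to f$ and $Af_n\to Af$. Then
\[
\|R_1(f_n-f_m)\|^2=\Imag\langle f_n-f_m,A(f_n-f_m)\rangle\to0 .
\]
As $R_1$ is closed, $f\in\cE$ and $R_1f_n\to R_1f$. Using \eqref{eq:key} for both cores, we get for $u\in\cE$
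\[
\langle R_1u,R_1f\rangle=\lim_{n\to\infty}\langle u,V_1f_n\rangle=\lim_{n\to\infty}\fb(u,f_n)=\fb(u,f)=\langle u,V_2f\rangle .
\]
Lemma \ref{lem:min}, applied to $V_2$ and the form $\langle R_1\,\cdot\,,R_1\,\cdot\,\rangle$ on $\cE$, yields $\cE\subset\cD(R_2)$ and $\|R_2u\|\leq\|R_1u\|$ on $\cE$. Now exchange the two cores.
\end{proof}

To show that the operator $V_K$ itself is independent of the core, the argument in \cite{FNW} takes a sequence with $f_n\to f$ and $Af_n\to Af$ and concludes that $\At f_n\to\At f$. However, a common core may provide one approximating sequence for $A$ and another for $\At$, without providing one that serves both. The next theorem shows what is true. We need the familiar inclusion
\begin{equation}\label{eq:ker}
\ker V^*\subset\ker V_K .
\end{equation}
It follows from Lemma \ref{lem:min}: for $h\in\ker V^*$, take $\ft(u,w)=\langle u,V^*w\rangle$ on $\cD(V)+\C h$. Then $\ft(f+\alpha h,g+\beta h)=\langle f,Vg\rangle$ for $f,g\in\cD(V)$, so $\ft$ is non-negative and $\ft[h]=0$.

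\begin{theorem}\label{thm:core}
\leavevmode
\begin{enumerate}
\item[(a)] If a common core $\cD_1$ is dense in $\cD_0$ for the norm $\|f\|+\|Af\|+\|\At f\|$, then $(V_1)_K=(V_0)_K$.
\item[(b)] All common cores yield the same operator $V_K$ if and only if $\cD(A)\subset\cD(\At)$ or $\cD(\At)\subset\cD(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $V_1\subset V_0\subset\overline{V_1}$, so $V_1$ and $V_0$ have the same selfadjoint extensions.

(b) If $\cD(A)\subset\cD(\At)$, then $\At$ is $A$-bounded by the closed graph theorem. The norm in (a) is then equivalent to the graph norm of $A$, so (a) applies to every common core. The case $\cD(\At)\subset\cD(A)$ is the same with the roles exchanged.

Suppose now that neither inclusion holds. For $h\in\cH$, define $\ell_h(f):=\langle h,V_0f\rangle$ on $\cD_0$. Let $X$ and $\widetilde X$ be the subspaces of those $h$ for which $\ell_h$ is bounded in the graph norm of $A$ and of $\At$, respectively. If $X=\cH$, the uniform boundedness principle shows that $V_0$ is $A$-bounded on $\cD_0$, and hence so is $\At=A-2iV_0$. Since $\cD_0$ is a core for $A$ and $\At$ is closed, this would give $\cD(A)\subset\cD(\At)$. Thus $X\neq\cH$, and likewise $\widetilde X\neq\cH$.

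A vector space is not the union of two proper subspaces, so we can choose $h\notin X\cup\widetilde X$. An unbounded linear functional has dense kernel, and therefore $\cD_1:=\ker\ell_h$ is a common core. By construction $V_1^*h=0$, so $h\in\ker(V_1)_K$ by \eqref{eq:ker}. But $h\notin\ker(V_0)_K$, since otherwise $\ell_h(f)=\langle(V_0)_Kh,f\rangle$ would vanish identically.
\end{proof}

Finally, we exhibit two explicit common cores with different extensions $V_K$.

\begin{example}
On $\cH=\ell^2(\N;\C^2)$, with elements $f=((x_n,y_n))_{n\geq1}$, let
\[
A=\bigoplus_{n\geq1}A_n,\qquad\At=\bigoplus_{n\geq1}A_n^*,\qquad A_n=\begin{pmatrix}0&n\\ n&in^2\end{pmatrix},
\]
both on their maximal domains. This is a dual pair of closed operators, and $A$ is dissipative. The finitely supported sequences form a common core $\cD_1$, on which $V_1f=((0,n^2y_n))_n$. Put
\[
h:=((0,1/n))_n\in\cH,\qquad\ell(f):=\langle h,V_1f\rangle=\sum_nny_n\quad(f\in\cD_1),\qquad\cD_2:=\ker\ell .
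\]
The vectors $u_n:=(-i/n,1/n^2)$ and their complex conjugates satisfy $A_nu_n=A_n^*\overline{u_n}=(1/n,0)$. Hence the sequences $(u_1,\dots,u_N,0,\dots)$ are bounded in the graph norm of $A$, uniformly in $N$, and their conjugates are bounded in that of $\At$. On both, $\ell$ takes the value $\sum_{n\leq N}1/n$. So $\ell$ is unbounded for both graph norms, and $\cD_2$ is a common core. By \eqref{eq:ker}, $h\in\ker(V_2)_K$, whereas $h\notin\ker(V_1)_K$ because $\ell\neq0$. Thus $(V_1)_K\neq(V_2)_K$.
\end{example}

\end{document}
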